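\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
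\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solutions without symmetry for the isotropic $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 35J96, 53E40, 52B60}
\keywords{$L_p$-Minkowski problem, Gauss curvature flow, symmetry breaking, circumscribed polytopes}

\begin{abstract}
For every $n\geq3$ and all sufficiently negative $p$, we construct solutions of the isotropic $L_p$-Minkowski problem in $\R^n$ whose symmetry group is trivial.
Their number tends to infinity as $p\to-\infty$.
Hence the flow by a small power of the Gauss curvature has closed convex self-shrinkers with no symmetry at all, which is impossible for curves.
The proof combines a min-max argument for surface area measures with a Lyapunov-Schmidt reduction for circumscribed polytopes.
\end{abstract}

\maketitle

\section{Introduction}

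This paper is about the positive solutions of
\begin{equation}\label{LpMP}
 \det(\nabla^2h+hI)=h^{p-1}\qquad\text{on }\uS,
\end{equation}
where $h$ is the support function of a convex body $K\subset\R^n$.
We also call $K$ a solution.
Equation \eqref{LpMP} is Lutwak's $L_p$-Minkowski problem \cite{Lutwak} with constant data.
For $p<1$ it says that $\partial K$ shrinks homothetically under the flow by the power $1/(1-p)$ of the Gauss curvature.

The solutions are balls when $p>-n$ \cite{BCD,Lutwak} and ellipsoids when $p=-n$ \cite{Calabi}.
Liu-Lu \cite{LL}, Rajpal \cite{Rajpal} and Wan \cite{Wan} recently showed that the ball is again the only solution when $p$ is slightly less than $-n$.
For more negative $p$ other solutions appear.
In the plane, Andrews \cite{A03} found all of them: there is one with $k$-fold dihedral symmetry for each integer $k$ with $3\le k<\sqrt{2-p}$.
Table~\ref{tab:1} lists the main constructions in higher dimensions.

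\begin{table}[ht]
\caption{Nonround solutions of Eq. \eqref{LpMP} for $n\geq3$}\label{tab:1}
\begin{tabular}{@{}lll@{}}
\hline
Exponent & Imposed symmetry & Reference \\
\hline
$p<-2n-3$ & regular simplex & \cite{A00,DLL} \\
$p<-2n-3$ & $O(n-1)$ & \cite{AR} \\
just above $-2n-3$, $n\geq8$ & regular simplex & \cite{LL} \\
near bifurcation values & $O(n-1)$ & \cite{GW} \\
$p\to-\infty$ & a regular polytope & \cite{DWZ} \\
$p$ very negative & a nontransitive closed group & \cite{AR} \\
\hline
\end{tabular}
\end{table}

Each of these constructions gives a solution whose symmetry group \emph{contains} a prescribed group.
None of them decides whether the equation itself forces some symmetry, as it does for $p\geq-n$ and for $n=2$.
We show that it does not.
Call a convex body \emph{asymmetric} if the identity is the only isometry of $\R^n$ that maps it onto itself.

\begin{theorem}\label{thm:1}
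Let $n\geq3$ and $k\geq1$.
There is $p_0=p_0(n,k)$ such that, for every $p<p_0$, Eq. \eqref{LpMP} has at least $k$ pairwise noncongruent smooth solutions which are asymmetric.
\end{theorem}

Our second theorem describes the shape of these solutions.

\begin{theorem}\label{thm:2}
Let $n\geq3$.
For infinitely many $N$ there is a compact family $\mathcal P$ of asymmetric polytopes with $N$ facets such that:
\begin{enumerate}
\item every facet of every $P\in\mathcal P$ touches the unit sphere at its centroid;
\item for all sufficiently negative $p$, Eq. \eqref{LpMP} has a solution $K_p$, and the Hausdorff distance from $K_p$ to $\mathcal P$ tends to zero as $p\to-\infty$.
\end{enumerate}
\end{theorem}

As far as we know, these are the first solutions of \eqref{LpMP} shown to have no symmetry.
The proof gives no explicit value for $p_0$.

The closest earlier work is that of Du-Wang-Zhu \cite{DWZ}, who obtained each regular polytope as a limit of solutions by maximizing a functional in a symmetry class.
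Condition (1) goes back to Lindel\"of \cite{Lindelof}, and it characterizes the critical points of volume among circumscribed polytopes.
The critical points used here are saddles whose index grows with $N$.
Their normals lie near a few coaxial circles, and different circles carry different numbers of normals.
Coprime numbers exclude rotations.
Reflections are excluded by a fourth-order interaction, which locks three of the circles into a chiral position.

Section~\ref{sec:2} fixes notation.
In Section~\ref{sec:3} we show that suitable saddles of the volume give rise to solutions of \eqref{LpMP}.
In Section~\ref{sec:4} we construct asymmetric saddles and prove both theorems.

\section{Preliminaries}\label{sec:2}

We write $V(K)$, $h_K$ and $S_K$ for the volume, support function and surface area measure of $K$.
A body with $h_K>0$ and $\dd S_K=h_K^{p-1}\dd x$ is a smooth solution of \eqref{LpMP}; see \cite[Proposition~1.2]{CW}.

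Let $\cU$ be the manifold of $N$-point sets $u=\{u_1,\dots,u_N\}\subset\uS$ for which
\[
 P_u=\{y: y\cdot u_i\le1\text{ for all }i\}
\]
is bounded.
Let $F_i$ be the facet with normal $u_i$, and call $W_{ij}=\conv(0,F_i\cap F_j)$ a \emph{wall}.
Differentiating $V(u):=V(P_u)=\frac1n\int_{\uS}(\max_i x\cdot u_i)^{-n}\dd x$ along a curve in $\cU$ gives
\begin{align}
 \dot V&=-\sum_i\int_{F_i}y\cdot\dot u_i,\label{eq:V1}\\
 \ddot V&=\sum_i\int_{F_i}\big((n+1)(y\cdot\dot u_i)^2-y\cdot\ddot u_i\big)
 -(n+1)\sum_{i<j}\int_{W_{ij}}\frac{(y\cdot(\dot u_i-\dot u_j))^2}{|u_i-u_j|},\label{eq:V2}
\end{align}
where all integrals use $(n-1)$-dimensional measure.
The term subtracted for the pair $i,j$ also equals $\int_{F_i\cap F_j}(y\cdot(\dot u_i-\dot u_j))^2/\sin\angle(u_i,u_j)$.
No three points of $\uS$ are collinear, so these integrals depend continuously on $u$, and $V\in C^2(\cU)$.
By \eqref{eq:V1}, $u$ is critical exactly when each $F_i$ has centroid $u_i$.

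Let $\cM$ be the set of probability measures on $\uS$ with barycenter $0$ whose support spans $\R^n$.
We give it the metric $d(\mu,\mu')=\sup\int\phi\dd(\mu-\mu')$, the supremum being over $1$-Lipschitz $\phi$.
By Minkowski's existence theorem, each $\mu\in\cM$ determines a body $K_\mu$, up to translation, with $S_{K_\mu}=nV(K_\mu)\mu$.
Thus $\int h_{K_\mu}\dd\mu=1$.
Put $E(\mu)=-\frac1n\log V(K_\mu)$.
Minkowski's inequality states that, for every convex body $K$,
\begin{equation}\label{eq:Mink}
 E(\mu)\le\log\int h_K\dd\mu-\frac1n\log V(K),
\end{equation}
with equality only if $K$ is homothetic to $K_\mu$.
The body $K_\mu$ depends continuously on $\mu$, and its inradius is at least $1/n$.
Hence the sets $\{E\geq\text{const}\}$ are compact, and $E$ is locally Lipschitz by \eqref{eq:Mink}.
We refer to \cite{Schneider} for these classical facts.

Let $\Theta_\mu$ be the joint law of a uniformly distributed point $y\in\partial K_\mu$ and its outer normal $x$.
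It is weakly continuous in $\mu$, once the translations are chosen continuously \cite[Theorem~4.2.1]{Schneider}.
For $Y:\uS\to\R^n$ put
\begin{equation}\label{eq:Eprime}
 E'_\mu(Y)=\int(y-x)\cdot(Y(x)-\bar Y)\dd\Theta_\mu,\qquad \bar Y=\int Y\dd\mu.
\end{equation}
This number does not change when $K_\mu$ is translated.

Let $\cA\subset\cM$ consist of the measures with exactly $N$ atoms and no other mass.
It is a manifold, fibered over $\cU$ by open convex sets.
For $u\in\cU$ let $\mu_u\in\cA$ be the normalized surface area measure of $P_u$, so that $K_{\mu_u}=P_u$.
By \eqref{eq:Mink},
\begin{equation}\label{eq:atom}
 E(\mu)\le E(\mu_u)=-\tfrac1n\log V(u)\qquad\text{if }\supp\mu\subset u,
\end{equation}
with equality only for $\mu=\mu_u$.
If $\mu\in\cA$ and $E'_\mu\equiv0$, the facets of a translate of $K_\mu$ have their normals as centroids.
So in this case $\mu=\mu_u$ for a critical point $u$ of $V$.

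\section{Persistence}\label{sec:3}

A nonempty compact set $\cC\subset\cU$ is called a \emph{minimal saddle} if some open set $\cO\supset\cC$ admits a smooth submersion onto a manifold with the following two properties.
On each fiber, $V$ has exactly one critical point, and it is nondegenerate.
Moreover, $\cC$ consists of those fiberwise critical points at which $V$ is smallest.

The fiberwise critical points form a $C^1$ section.
Hence $\cC$ is exactly the set of critical points of $V$ in $\cO$ at this smallest level.

\begin{proposition}\label{prop:1}
Let $\cC$ be a minimal saddle.
For all sufficiently negative $p$ there is a solution $K_p$ of \eqref{LpMP}, and the Hausdorff distance from $K_p$ to $\{P_u:u\in\cC\}$ tends to zero as $p\to-\infty$.
\end{proposition}

We identify $u\in\cC$ with $\mu_u$, write $c$ for the value of $E$ on $\cC$, and set $q=-p$.
The $1$-Lipschitz function
\[
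 \Delta(\mu)=\min_{\#u\le N}\int\dist(x,u)\dd\mu
\]
vanishes near $\cC$ exactly on $\cA$.
The proof rests on three lemmas.

\begin{lemma}\label{lem:slope}
There is $\gamma>0$ such that every $\mu\notin\cA$ close enough to $\cC$ admits a smooth $Y$ with $-E'_\mu(Y)>\gamma\int|Y|\dd\mu$.
\end{lemma}

\begin{lemma}\label{lem:retract}
For each $\theta>0$ there is a continuous map $\pi$ from a neighborhood of $\cC$ in $\cM$ to $\cA$ which fixes the points of $\cA$ and satisfies $E(\pi\mu)\le E(\mu)+\theta\Delta(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:deform}
Let $\eps>0$, and let $\Xi\geq0$ be a Lipschitz function on $\cM$ such that $\cN=\{\Xi\le5\}$ is compact.
Assume that for each $\mu\in\cN$ with $\Xi(\mu)\geq1$ and $|E(\mu)-c|\le3\eps$ there are a smooth $Y$ and a number $\ell$ such that $\Xi$ is $\ell$-Lipschitz near $\mu$ and
\begin{equation}\label{eq:collar}
 -E'_\mu(Y)>100\,\eps\ell\int|Y|\dd\mu.
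\end{equation}
Let $Z\subset\{\Xi\le\frac12,\ E\le c\}$ be compact.
Then for every large $q$ one of the following holds, where $o(1)$ refers to $q\to\infty$.
\begin{enumerate}
\item[(a)] For some $\mu\in\cN$, a translate of $(1+o(1))K_\mu$ solves \eqref{LpMP} and has $\min h=1+o(1)$.
\item[(b)] There is a homotopy $H_t:Z\to\cN$, starting at the inclusion, with $E(H_t\mu)\le E(\mu)+\eps/4$ and $E(H_1\mu)\le c-\eps$.
\end{enumerate}
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Take $\theta=\gamma/4000$.
Fix $\tau>0$ so small that $\{d(\cdot,\cC)\le5\tau\}$ is compact, Lemmas~\ref{lem:slope} and~\ref{lem:retract} apply on it, and its elements in $\cA$ have supports in $\cO$.
For small $w\in(0,\tau)$ put
\[
 \eps=\frac{\gamma w}{200},\qquad \Xi(\mu)=\max\Big\{\frac{\Delta(\mu)}w,\frac{d(\mu,\cC)}\tau\Big\}.
\]
We check \eqref{eq:collar}.
If $\Delta(\mu)\geq w$, it follows from Lemma~\ref{lem:slope} with $\ell=1/w$.
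If $\Delta(\mu)<w$ and $\Xi(\mu)\geq1$, we may take $\ell=1/\tau$.
The compact set $\{\tau\le d(\cdot,\cC)\le5\tau,\ \Delta=0,\ E=c\}$ contains no measure with $E'_\mu\equiv0$.
So there is $\gamma_0>0$, independent of $w$, such that near this set $-E'_\mu(Y)\geq\gamma_0$ for some smooth $Y$ with $|Y|\le1$.
This gives \eqref{eq:collar} when $w$ is small.

Next we choose linking sets.
Fix $u^0\in\cC$, and work over the component of the base that contains the image of $u^0$.
Through each fiberwise critical point near $\cC$, take a small disc in the fiber, tangent to a maximal subspace on which the Hessian of $V$ is positive.
These discs can be chosen to form a $C^1$ submanifold $S^+$ on which $V\geq V(u^0)$, with equality only on $\cC$.
Let $S^-$ be a small closed disc in the fiber through $u^0$, tangent to a maximal negative subspace.
Then $V<V(u^0)$ on $S^-\setminus\{u^0\}$, and $S^-$ meets $S^+$ only at $u^0$, transversally.
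Define
\[
 Z=\{\mu\in\cA:\supp\mu\in S^+,\ E(\mu)\geq c-4\eps\},\qquad Z'=\{\mu_u:u\in S^-\}.
\]
By \eqref{eq:atom}, $E\le c$ on $Z$, and $Z$ shrinks into $\cC$ as $w\to0$.
So for small $w$ the set $Z$ is compact and lies in $\{\Xi\le\frac12\}$.
Also $E\geq c$ on $Z'$, and $E>c+\eps$ on $\partial Z'$.
The part of $\cA$ over $S^+$ and the disc $Z'$ have complementary dimensions and cross at exactly one point.

Suppose that (b) holds.
Since $\theta\Delta\le\eps/4$ on $\cN$, the homotopy $\pi H_t:Z\to\cA$ satisfies
\[
 E(\pi H_t\mu)\le E(\mu)+\eps/2,\qquad E(\pi H_1\mu)<c.
\]
Thus it avoids $\partial Z'$, it keeps the boundary $Z\cap\{E=c-4\eps\}$ away from $Z'$, and its final map misses $Z'$.
This contradicts the homotopy invariance of the intersection number mod $2$.

Hence (a) holds for all large $q$.
As $\tau$ is arbitrary, we obtain solutions whose limit points have the form $P_u+z$ with $u\in\cC$.
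Such a limit contains the unit ball, so $z\cdot u_i\geq0$ for all $i$, and $z=0$.
\end{proof}

We turn to the three lemmas.

\subsection{Estimates near a polytope}
In this subsection, $C$ and $c_0$ are positive constants depending only on $\cC$, and $o(1)$ refers to $d(\mu,\cC)\to0$.
Let $u^0\in\cC$ be nearest to $\mu$.
We translate $K_\mu$ so that its support function $h$ is $o(1)$-close to that of $P_{u^0}$.
Then
\begin{equation}\label{eq:hlow}
 h(x)\geq1+\tfrac12\dist(x,u^0)^2-o(1),\qquad h(u_i^0)=1+o(1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Fix a small $\rho>0$.
Let $0\le\chi_i\le1$ be smooth, equal to $1$ within distance $\rho$ of $u^0_i$ and to $0$ beyond distance $2\rho$.
Put $\chi_0=1-\sum\chi_i$ and $m_i=\int\chi_i\dd\mu$, so that $m_i\geq c_0$ for $i\geq1$.
Let $\Theta_i=\chi_i\Theta_\mu/m_i$ have marginals $\alpha$ in $y$ and $\beta$ in $x$, with means $\bar y_i$ and $\bar x_i$.
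We claim that
\begin{equation}\label{eq:cov}
 \int y\cdot(x-\bar x_i)\dd\Theta_i\geq c_0\int|x-\bar x_i|\dd\beta,
\end{equation}
with $c_0$ independent of $\rho$.
A similar inequality is used for moment measures in \cite{Santambrogio}.

We have $y\cdot x=h(x)$ on the support of $\Theta_i$, and $y\cdot x\le h(x)$ for all $y\in K_\mu$.
So $\Theta_i$ maximizes $\int y\cdot x$ among all couplings of $\alpha$ and $\beta$.
Compare it with $(1+\phi(y)\psi(x))\,\alpha\otimes\beta$, where $|\phi|,|\psi|\le1$ have mean zero.
The left side of \eqref{eq:cov} is then at least
\[
 \int\phi(y)\,y\cdot v\dd\alpha,\qquad v=\int\psi(x)(x-\bar x_i)\dd\beta.
\]
Let $2\psi$ be $\sgn((x-\bar x_i)\cdot e)$ minus its mean.
For a suitable coordinate vector $e$ this gives $|v|\geq\frac1{2n}\int|x-\bar x_i|\dd\beta$.
Since $|(x-x')\cdot u_i^0|\le2\rho|x-x'|$ on $\supp\beta$, we also have $|v\cdot u_i^0|\le8n\rho|v|$.
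Let $2\phi$ be $\sgn((y-\bar y_i)\cdot v)$ minus its mean.
The lower bound becomes $\frac12\int|(y-\bar y_i)\cdot v|\dd\alpha$.
Now $\alpha$ has bounded density on a part of $\partial K_\mu$ which is a uniformly Lipschitz graph in a direction orthogonal to $v$.
So a slab of width $t$ orthogonal to $v$ has $\alpha$-measure at most $Ct$.
The last integral is therefore at least $c_0|v|$, which proves \eqref{eq:cov}.

The field $Y_1=-\sum_{i\geq1}\chi_i(x)(x-\bar x_i)$ has mean zero.
Since
\[
 \int x\cdot(x-\bar x_i)\dd\beta=\int|x-\bar x_i|^2\dd\beta\le4\rho\int|x-\bar x_i|\dd\beta,
\]
we can fix $\rho$ so small that $-E'_\mu(Y_1)\geq c_0\int|Y_1|\dd\mu$.
Next let $Y_2=(b\cdot x-\chi_0)x$, with $b\in\R^n$ chosen so that $\bar Y_2=0$.
Then $|b|\le Cm_0$, and \eqref{eq:hlow} gives
\[
 -E'_\mu(Y_2)=\int(h-1)(\chi_0-b\cdot x)\dd\mu\geq\big(\tfrac12\rho^2-o(1)\big)m_0\geq c_0\int|Y_2|\dd\mu.
\]
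If $\mu\notin\cA$, one of $Y_1,Y_2$ is nonzero in $L^1(\mu)$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
Let $2a$ be the smallest mass of an atom of a measure in $\cC$, and fix a small $\rho>0$.
Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.
Define
\[
 \chi(x)=\min\Big\{1,\Big(\frac4a\int\zeta\big(|x-x'|/\rho\big)\dd\mu(x')-1\Big)_+\Big\}.
\]
This function depends continuously on $\mu$.
Let $u$ attain $\Delta=\Delta(\mu)$; it is $o(1)$-close to $u^0$.
Then $\chi=1$ within distance $\rho$ of $u$, and $\chi=0$ beyond distance $4\rho$.
So $\chi$ splits into pieces $\chi_i$ supported near the points $u_i$, and $m_0:=\int(1-\chi)\dd\mu\le\Delta/\rho$.

Write $\int x\chi_i\dd\mu=m_iv_i$ with $|v_i|=1$.
Since $|\sum m_iv_i|\le m_0$, there is a unique $b$ for which
\[
 \tilde\mu=\sum_im_i(1+b\cdot v_i)\delta_{v_i}
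\]
has barycenter zero, and $|b|\le Cm_0$.
Let $\pi\mu$ be the normalization of $\tilde\mu$.
The map $\pi$ is continuous and fixes $\cA$.

Convexity gives $m_ih(v_i)\le\int h\chi_i\dd\mu$, and clearly $m_i\geq\int x\cdot u_i\,\chi_i\dd\mu$.
Using $\int(h-1)\dd\mu=0$ and \eqref{eq:hlow}, we find
\[
 \begin{split}
 \int(h-1)\dd\tilde\mu
 &\le-\int(h-1)(1-\chi)\dd\mu+\frac12\sum_i\int|x-u_i|^2\chi_i\dd\mu+o(1)|b|\\
 &\le\big(2\rho+o(1)/\rho\big)\Delta.
 \end{split}
\]
By \eqref{eq:Mink}, $E(\pi\mu)-E(\mu)\le\int(h-1)\dd(\pi\mu)$.
It suffices to choose first $\rho$ and then the neighborhood small.
\end{proof}

\subsection{The deformation}
The functional $J$ below is, up to normalization, the entropy $Z_1$ of \cite{AR,Rajpal}, and $\Gamma$ is the curvature image map studied in \cite{Ivaki}.
The way the moves are patched together is modeled on nonsmooth critical point theory \cite{CDM}.

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
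Constants in this proof do not depend on $q$ unless indicated.
Let $\lambda$ be the uniform probability measure on $\uS$, and let $\vartheta=q/(q+1)$.
For $\mu=g\lambda$ put
\[
 \|\mu\|=\Big(\int g^\vartheta\dd\lambda\Big)^{1/\vartheta}\le1,\qquad J(\mu)=E(\mu)-\log\|\mu\|.
\]
We work in $\cX=\{\mu\in\cM:\mu\le C_1q^{n-1}\lambda\}$, with $C_1$ chosen below.
On $\cX$ the function $\|\cdot\|$ is concave and upper semicontinuous.
Also $g^\vartheta\geq(1-o(1))g$, so that
\begin{equation}\label{eq:JE}
 0\le J-E\le o(1)\qquad\text{on }\cX.
\end{equation}

Let $\mu^*$ be the convolution of $\mu$ with the uniform measure on a cap of radius $1/q$.
Then $\mu^*\in\cM$, $d(\mu,\mu^*)\le1/q$, and $\mu^*\le Cq^{n-1}\lambda$.

For $\mu\in\cN$, choose the origin inside $K_\mu$ so as to minimize $\int h^{-q}\dd\lambda$, where $h=h_{K_\mu}$.
The minimizer is unique and interior, because the integral is strictly convex and blows up at the boundary.
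It therefore depends continuously on $\mu$, and
\[
 \Gamma\mu=\frac{h^{-q-1}\lambda}{\int h^{-q-1}\dd\lambda}
\]
has barycenter zero.
The minimum value is at most $n^q$, and $h$ is uniformly Lipschitz.
It follows that $\min h\geq1/C$, and then that $\Gamma\mu\le Cq^{n-1}\lambda$.
Fix $C_1$ so that $\mu^*$ and $\Gamma\mu$ are at most $\frac12C_1q^{n-1}\lambda$.

\emph{The first move.}
Put $\kappa=(\int h^{-q}\dd\lambda)^{-1/q}$.
The reverse H\"older inequality gives $\kappa\|\mu'\|\le\int h\dd\mu'$, with equality only for $\mu'=\Gamma\mu$.
In particular $\kappa\|\mu\|\le1$.
Suppose that equality holds for some $\mu\in\cX\cap\cN$.
Then $\mu=\Gamma\mu$ and $\kappa=1+o(1)$.
Hence $\min h=1+o(1)$ and $S_{K_\mu}=nV(K_\mu)\kappa^qh^{-q-1}\lambda$.
After a dilation by a factor $1+o(1)$, we are in case (a).

Assume from now on that equality never holds.
By compactness, $1-\kappa\|\mu\|$ is bounded below on $\cX\cap\cN$ by a positive number depending on $q$.
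For $\mu_t=(1-t)\mu+t\Gamma\mu\in\cX$, concavity and \eqref{eq:Mink} give
\[
 e^{J(\mu_t)-J(\mu)}\le\frac{\|\mu\|\,(1-t+t\kappa\|\Gamma\mu\|)}{(1-t)\|\mu\|+t\|\Gamma\mu\|}
 \le1-t\|\Gamma\mu\|(1-\kappa\|\mu\|).
\]
So this move lowers $J$ by at least $c_qt$, with $c_q>0$.

\emph{The second move.}
By scaling $Y$, we may add $1$ to the right side of \eqref{eq:collar}.
The resulting condition is open in $\mu$ and convex in $Y$.
A finite partition of unity gives fields $Y=Y_\mu$, continuous in $\mu$ and bounded in $C^2$, which satisfy it.
Here $\ell=\ell(\mu)$ takes finitely many values and is a Lipschitz constant for $\Xi$ on a ball of fixed radius about $\mu$.

For such $\mu=g\lambda\in\cX$ and small $t$, put
\[
 \Phi(x)=x+t(Y(x)-\bar Y),\qquad m_t=\int|\Phi|\dd\mu.
\]
Let $\mu^t$ be the image of $|\Phi|\mu/m_t$ under the diffeomorphism $\Phi/|\Phi|$.
Then $\int\phi\dd\mu^t=m_t^{-1}\int\phi(\Phi)\dd\mu$ for every $1$-homogeneous $\phi$.
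Thus $\mu^t\in\cM$ and $d(\mu^t,\mu)\le10t\int|Y|\dd\mu$.

Apply \eqref{eq:Mink} with $K=K_{\mu^t}$, whose support function is differentiable $\mu^t$-almost everywhere.
This shows that the upper right derivative of $E(\mu^t)$ is at most $E'_{\mu^t}(Y_t)$, where $Y_t(\Phi/|\Phi|)=(Y-\bar Y)/|\Phi|$.
By continuity of \eqref{eq:Eprime} and compactness,
\[
 E(\mu^t)\le E(\mu)+t\big(E'_\mu(Y)+\tfrac14\big)
\]
for all small $t$, uniformly in $\mu$.
If $\mathrm{Jac}=1+O(t)$ denotes the Jacobian of $\Phi/|\Phi|$, then
\[
 \|\mu^t\|^\vartheta=m_t^{-\vartheta}\int g^\vartheta|\Phi|^\vartheta\,\mathrm{Jac}^{1-\vartheta}\dd\lambda.
\]
The probability measure proportional to $g^\vartheta\lambda$ is $o(1)$-close to $\mu$ in total variation.
So $\log\|\mu^t\|\geq\log\|\mu\|-o(1)t-O(t^2)$.

Finally, $\mu^t\le(1+C_2t)C_1q^{n-1}\lambda$ for a constant $C_2$.
Hence
\[
 \hat\mu^t=(1-2C_2t)\mu^t+2C_2t\,(\mu^t)^*\in\cX.
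\]
Passing from $\mu^t$ to $\hat\mu^t$ moves the measure by $o(1)t$.
By concavity and \eqref{eq:JE}, it raises $J$ by at most $o(1)t$.
Altogether, for large $q$ and small $t$,
\begin{equation}\label{eq:drop}
 J(\mu)-J(\hat\mu^t)\geq\tfrac14t+10\,\eps\,|\Xi(\hat\mu^t)-\Xi(\mu)|.
\end{equation}

\emph{Iteration.}
Choose continuous cutoffs $\psi_1,\psi_2:\cM\to[0,1]$, both vanishing where $|E-c|\geq3\eps$.
We require that $\psi_1$ vanish where $\Xi\geq3$, and $\psi_2$ where $\Xi\notin(1,5)$.
On $\{|E-c|\le2\eps\}$ we require $\psi_1=1$ where $\Xi\le2$, and $\psi_2=1$ where $\frac32\le\Xi\le4$.

Starting from $\mu\in Z$, move along the segment to $\mu^*\in\cX$.
Along it $E=E(\mu)+o(1)$ and $\Xi\le1$, and $J(\mu^*)=E(\mu)+o(1)$.
Then apply the two moves alternately, with parameters $t\psi_1$ and $t\psi_2$.
Here $t$ is so small that one move changes $\Xi$ by less than $\frac14$ and $E$ by less than $\eps/4$.
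The resulting paths depend continuously on $\mu$, and $J$ never exceeds $J(\mu^*)$ along them.

Every nontrivial move starts at a point with $c-3\eps<J<c+\eps$.
Where $\Xi\geq3$ only the second move acts.
So \eqref{eq:drop} gives $\Xi\le3+\frac14+\frac4{10}+\frac14<4$ at all times.
As long as $J\geq c-\eps$, estimate \eqref{eq:JE} shows that one of any two consecutive moves has cutoff $1$, and this move lowers $J$ by a fixed amount.
After a fixed number of moves we thus have $E\le J\le c-\eps$.
This is (b).
\end{proof}

\section{Asymmetry}\label{sec:4}

Write $n=m+2$ and $\R^n=\mathbb C\times\R^m$, and let $R_\psi$ be the rotation of the first factor by the angle $\psi$.
Every point has the form $R_\psi\xi$, with $\xi=(r,z)$ in the half-space $\{r\geq0\}\subset\R\times\R^m$.
We call $\psi$ its longitude.

A \emph{ring system} is a set of unit vectors $\zeta_a=(s_a,z_a)$ with $s_a>0$, $1\le a\le k$, subject to two conditions.
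First,
\[
 \Sigma=\{\xi: r\geq0,\ \xi\cdot\zeta_a\le1\text{ for all }a\}
\]
is a bounded simple polytope.
Second, its facet $F_a$ with normal $\zeta_a$ has centroid $\zeta_a$ with respect to the weight $r$.
For vectors $\beta_a\in T_{\zeta_a}\mathbb S^m$, define
\begin{align*}
 \sA(\beta)&=\sum_a\int_{F_a}\big((n+1)(\xi\cdot\beta_a)^2+|\beta_a|^2\big)r
 -\sum_{a<b}\int_{F_a\cap F_b}\frac{(\xi\cdot(\beta_a-\beta_b))^2}{\sin\angle(\zeta_a,\zeta_b)}\,r,\\
 \sB(\beta)&=\sum_a\frac1{s_a}\int_{F_a}(\xi\cdot\beta_a)^2.
\end{align*}
The system is \emph{nondegenerate} if the following hold:
\begin{itemize}
\item $\ker\sA$ consists of the rotations $\beta_a=(0,Sz_a)$, $S\in\mathfrak{so}(m)$;
\item $\ker(\sA-\sB)$ consists of the tilts $\beta_a=(z_a\cdot e,-s_ae)$, $e\in\R^m$;
\item $\ker(\sA-j^2\sB)=0$ for all integers $j\geq2$.
\end{itemize}

\begin{lemma}\label{lem:base}
For each $n\geq3$ there is a nondegenerate ring system with $k\geq4$ in which $F_2$ is adjacent to $F_1$ and to $F_3$.
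\end{lemma}

\begin{lemma}\label{lem:saddle}
Given such a system, for infinitely many $N$ there is a minimal saddle $\cC\subset\cU$ all of whose elements have trivial stabilizer in $O(n)$.
\end{lemma}

The two theorems follow quickly from these lemmas.

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Let $\mathcal P=\{P_u:u\in\cC\}$.
The linear part of an isometry of $P_u$ preserves $u$, so $P_u$ is asymmetric.
Theorem~\ref{thm:2} now follows from \eqref{eq:V1} and Proposition~\ref{prop:1}.

Suppose that, along a sequence $p\to-\infty$, each $K_p$ has a nontrivial isometry.
Its linear part is not the identity, so some power $g_p$ of the linear part satisfies $\|g_p-I\|\geq1$.
Along a subsequence, $K_p\to P_u$ and $g_p\to g\ne I$.
Since $g_p$ preserves $S_{K_p}$, the limit $g$ preserves $u$, which is impossible.
So $K_p$ is asymmetric for all sufficiently negative $p$.
By compactness, solutions arising from different values of $N$ are eventually noncongruent.
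Taking $k$ values of $N$ proves Theorem~\ref{thm:1}.
\end{proof}

The rest of the paper proves Lemmas~\ref{lem:base} and~\ref{lem:saddle}.

\subsection{Nondegenerate ring systems}

\begin{proof}[Proof of Lemma~\ref{lem:base} for $n=3$]
Take $\zeta_a=(\sin\theta_a,\cos\theta_a)$ with $0<\theta_1<\theta_2<\pi/2$, $\theta_3=\pi-\theta_2$ and $\theta_4=\pi-\theta_1$.
Put $t_0=t_4=\tan\theta_1$, and $t_a=\tan\frac12(\theta_{a+1}-\theta_a)$ for $a=1,2,3$.
The edge $F_a$ has an arclength parameter $\tau\in[-t_{a-1},t_a]$ with $r=\sin\theta_a+\tau\cos\theta_a$.
The centroid condition $\int\tau r\dd\tau=0$ reads
\[
 3(t_{a-1}-t_a)\tan\theta_a=2(t_{a-1}^2-t_{a-1}t_a+t_a^2).
\]
For $a=1$ this says $t_0=2t_1$.
It then remains to solve
\[
 3(t_1-t_2)=2t_2(t_1^2-t_1t_2+t_2^2),\qquad t_2=\cot\theta_2=\frac{1-5t_1^2}{2t_1(2-t_1^2)}.
\]
The two sides of the first equation are $0.058\ldots$ and $0.071\ldots$ at $t_1=0.342$.
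They are $0.072\ldots$ and $0.070\ldots$ at $t_1=0.343$.
So there is a solution with $0.342<t_1<0.343$ and $0.318<t_2<0.323$.

Identify $\beta_a$ with its component in the direction of increasing $\theta$.
Let $r_a$ be the value of $r$ at $F_a\cap F_{a+1}$, and put $r_0=r_4=0$ and
\[
 c_a=\tfrac12r_at_a(1+t_a^2),\qquad B_a=\frac{t_{a-1}^3+t_a^3}{3\sin\theta_a}.
\]
The vertex $F_a\cap F_{a+1}$ contributes $-c_a(\beta_a+\beta_{a+1})^2$ to $\sA$.
Integrating the derivative of $r\tau(1+\tau^2)$ and using the centroid condition gives $\int(4\tau^2+1)r\dd\tau=B_a+2c_{a-1}+2c_a$.
Hence
\[
 \sB=\sum_{a=1}^4B_a\beta_a^2,\qquad \sA-\sB=\sum_{a=1}^3c_a(\beta_{a+1}-\beta_a)^2.
\]
So $\sA>0$, and $\ker(\sA-\sB)$ consists of the constant vectors, which are the tilts.

We have $c_3=c_1$, $B_{5-a}=B_a$, $r_1=3t_1(1+4t_1^2)^{-1/2}$ and $r_2=(1+t_2^2)^{1/2}$.
The numbers $c_1,c_2,B_1,B_2$ are within $2\%$ of $0.162$, $0.185$, $0.213$, $0.0256$, respectively.
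For these reference values, split $\beta$ into its even and odd parts under $a\mapsto5-a$.
The nonzero eigenvalues of $\sA-\sB$ relative to $\sB$ are then found to be $7.08\ldots$ in the even part, and $0.52\ldots$ and $21.0\ldots$ in the odd part.
By the min-max principle, the true eigenvalues lie in $(0.4,0.6)$, $(6.7,7.5)$ and $(20,22)$.
None of them has the form $j^2-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base} for $n\geq4$]
Let $T\subset\R^m$ be a regular simplex of inradius $1$, with facets $T_a$ and unit normals $v_a$, $1\le a\le m+1$.
Let $\Pi_a$ be the projection onto $v_a^\perp$.
The uniform measure on $T_a$ has mean $v_a$ and covariance $\Pi_a$, and that on $T$ has covariance $\frac m{m+2}I$.
Moreover,
\[
 |T|=\frac{m+1}m|T_a|,\qquad \frac{|T_a\cap T_b|}{\sin\angle(v_a,v_b)}=\frac{m-1}{m+1}|T_a|.
\]
We use the $m+2$ vectors
\[
 \zeta_0=(1,0),\qquad \zeta_a=(s,tv_a),\qquad s^2+t^2=1.
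\]
Then $\Sigma=\{0\le r\le1,\ z\in\sigma(r)T\}$ with $\sigma=(1-sr)/t$.
This is a simple polytope, and any two of the $F_a$ are adjacent.
Put
\[
 I[f]=\sigma(1)^{-m-1}\int_0^1f\sigma^{m-1}\dd r,\qquad \Lambda=I[r],\qquad U=\Lambda-1-\frac1s.
\]
The centroid condition is $I[r(r-s)]=0$, and it has a solution $s\in(0,1)$ by continuity.

Integrate the derivatives of $r^2\sigma^m$, $r^2(r-s)\sigma^m$, $r(r-s)\sigma^m$, $r\sigma^{m+1}$ and $r^2(r-s)\sigma^{m-1}$.
Using $\sigma=t-\frac st(r-s)$ and $\sigma(1)^2=\frac{1-s}{1+s}$, we obtain in turn
\begin{gather*}
 (2-ns^2)\Lambda=1+s,\qquad (n+1)I[r(r-s)^2]=t^2(\Lambda-1/s),\\
 I[(r-s)^2]=st^2(\Lambda-1),\qquad I[\sigma^2]=(m+1)s\Lambda+1,\\
 (m-1)I[r(r-s)^2/\sigma]=t^3U.
\end{gather*}
Consequently $I[r\sigma]=t\Lambda$ and $(n+1)I[r\sigma^2]=(m+1)\Lambda+1$.
Since $U>0$, we also have
\begin{equation}\label{eq:sbound}
 \Lambda>1+1/s,\qquad ns^2<2<ns^2+s.
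\end{equation}

Write $\beta_0=(0,\eta_0)$ and $\beta_a=x_a(t,-sv_a)+(0,\eta_a)$ with $\eta_a\perp v_a$.
At the point $\xi=(r,\sigma w)$, $w\in T_a$, we have
\[
 \xi\cdot\beta_a=x_a(r-s)/t+\sigma\,w\cdot\eta_a.
\]
The area element of $F_a$ is $t^{-1}\sigma^{m-1}\dd r\dd w$.
For $a,b\geq1$, that of $F_a\cap F_b$, divided by $\sin\angle(\zeta_a,\zeta_b)$, is $t^{-2}\sigma^{m-2}\dd r\dd w/\sin\angle(v_a,v_b)$.
The products of $x$ and $\eta$ on these ridges integrate to zero by the centroid condition.
After division by $|T_a|\sigma(1)^{m+1}/t$, and with sums over $a,b\geq1$, the two forms become
\begin{align*}
 \sB&=(\Lambda-1)\sum x_a^2+\Big((m+1)\Lambda+\frac1s\Big)\sum|\eta_a|^2+\frac{m+1}{m+2}(1-s)|\eta_0|^2,\\
 \sA&=(\Lambda+U)\sum x_a^2-\frac U{m+1}\sum_{a<b}(x_a-x_b)^2+\Lambda H(\eta)+2\sum(x_av_a+\eta_a)\cdot\eta_0\\
 &\quad+\frac{m+1}m\Big(\frac{m(1-s)}{m+2}+1-(m-1)s\Big)|\eta_0|^2.
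\end{align*}
Here $|T_a|H$ is the Hessian \eqref{eq:V2} of the volume at the simplex $T\subset\R^m$.

Every $(\eta_a)_{a\geq1}$ has the form $\eta_a=\Pi_aSv_a$ for a unique trace-free matrix $S$.
The circumscribed simplex with normals parallel to $e^{\tau S}v_a$ has volume $|T|\big(\frac1{m+1}\sum|e^{\tau S}v_a|\big)^m$.
Therefore $H=\sum|\eta_a|^2+\frac{m+1}m\tr S^2$.
The symmetry group of $T$ now splits both forms into four blocks.
\begin{enumerate}
\item For constant $x$, the ratio $\sA/\sB=(\Lambda+U)/(\Lambda-1)$ lies in $(1,2)$.
\item For antisymmetric $S$ we have $\sA=0$. These are the rotations.
\item For symmetric $S$ with $v_a\cdot Sv_a=0$ for all $a$, we have $H=2\sum|\eta_a|^2$, and $0<\sA/\sB<1$.
\item The last block consists of $m$ copies of the space $x_a=Xe\cdot v_a$, $\eta_a=Y\Pi_ae$, $\eta_0=Ze$, where $|e|=1$. On it $H=(m+1)\sum|\eta_a|^2$.
\end{enumerate}
In the last block, after division by $\frac{m+1}m$,
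\begin{align*}
 \sB&=(\Lambda-1)X^2+(m-1)\Big((m+1)\Lambda+\frac1s\Big)Y^2+\frac{m(1-s)}{m+2}Z^2,\\
 \sA-\sB&=(X+Z)^2-\frac{m-1}s(Y-sZ)^2.
\end{align*}
The kernel of $\sA-\sB$ is spanned by $(X,Y,Z)=(1,-s,-1)$, which is the tilt.
For $j\ne1$ we can eliminate $X$ and $Y$.
The form $\sA-j^2\sB$ is nondegenerate provided that
\[
 \begin{split}
 G_j&=1-(m-1)s-(j^2-1)\frac{m(1-s)}{m+2}\\
 &\quad+\frac1{(j^2-1)(\Lambda-1)-1}+\frac{m-1}{(j^2-1)(m+1)\Lambda+j^2/s}
 \end{split}
\]
is nonzero.
Note that $G_j$ is decreasing for $j\geq2$.

If $m=2$, then $4s^2-9s+4=0$, so $s=0.6096\ldots$ and $\Lambda=3.1346\ldots$.
We find $G_0=0.160\ldots$, $G_2=0.018\ldots$ and $G_3<-1$.

If $m\geq3$, then \eqref{eq:sbound} gives $(m-1)s>1$, $s<0.64$ and $\Lambda>2.5$.
Hence $G_2<-0.64+1/3.5+1/7.5<0$.
For $m=3$, the centroid condition is $15s^3-52s^2+60s-20=0$, and we take its root in $(0.56,0.57)$.
Then
\[
 G_0=1.6-2.6s-1.5\,\frac{2-5s^2}{1+s}<0.
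\]
For $m\geq4$, \eqref{eq:sbound} gives $s>2/m$, and so $G_0<\frac2m-\frac4{m+2}<0$.
Thus the system is nondegenerate in all cases.
\end{proof}

\subsection{Eliminating the transversal variables}\label{sec:transversal}

Fix a system as in Lemma~\ref{lem:base}.
Let $\nu\equiv1\pmod6$ be a large integer, to be fixed in Subsection~\ref{sec:lock}, and put $(n_1,n_2,n_3)=(\nu,3,\nu+6)$.
These three numbers are odd and pairwise coprime.
For a large integer $L$ set
\begin{equation}\label{eq:counts}
 M=L^4,\qquad M_a=n_aM\quad(a\le3),\qquad M_a=3L^5+a-3\quad(a\geq4).
\end{equation}
The $M_a$ are distinct, $M_2$ and $M_4$ are coprime, and $M_a^{3/2}=o(M^2)$.
From now on $o(1)$ refers to $L\to\infty$, uniformly in all other variables except $\nu$.

We place $M_a$ points near the circle $\Gamma_a=\{R_\psi\zeta_a\}$, namely
\[
 u_{aj}=R_{\varphi_{aj}}\exp_{\zeta_a}(\alpha_{aj}),\qquad \alpha_{aj}\in T_{\zeta_a}\mathbb S^m.
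\]
We call these points the $a$th ring.
Denote the whole configuration by $u(\varphi,\alpha)$ and its volume by $V(\varphi,\alpha)$, so that $N=\sum M_a$.
We regard $\alpha$ as a function of the longitude by piecewise linear interpolation, and $\|\alpha\|$ is its norm in $H^1(\R/2\pi\Z)$.

Let $D_a(\psi)$ be the squared distance from $\psi$ to the nearest $\varphi_{aj}$, and put
\[
 \Psi(\zeta,D)=\int_{\Sigma(\zeta,D)}r,\qquad
 \Sigma(\zeta,D)=\{r\geq0:\ s_ar\cos\sqrt{D_a}+z_a\cdot z\le1\text{ for all }a\}.
\]
Since $\Sigma$ is simple, $\Psi$ is smooth near $(\zeta,0)$.
Slicing by longitude gives
\begin{equation}\label{eq:slice}
 V(\varphi,0)=\int_0^{2\pi}\Psi(\zeta,D(\psi))\dd\psi.
\end{equation}
Increasing $D_a$ pushes $F_a$ outward and enlarges the adjacent facets.
So at $D=0$ we have $\kappa_a:=\partial_{D_a}\Psi>0$, and the mixed derivatives $\lambda_{ab}:=\partial_{D_a}\partial_{D_b}\Psi$ satisfy $\lambda_{12},\lambda_{23}>0$.

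Let $\delta_{aj}$ be the gaps between consecutive longitudes, and let $\ell_a=2\pi/M_a$.
Define
\begin{equation}\label{eq:elastic}
 \cE(\varphi)=M^4\sum_{a,j}\frac{\kappa_a}{12}(\delta_{aj}^3-\ell_a^3)
 =M^4\sum_{a,j}\frac{\kappa_a}{12}(\delta_{aj}-\ell_a)^2(\delta_{aj}+2\ell_a).
\end{equation}
We only consider $\cE(\varphi)\le1$ and $\|\alpha\|\le C_0M^{-2}$, where $C_0$ is any fixed number.
Then
\begin{equation}\label{eq:fine}
 \delta_{aj}=(1+o(1))\ell_a,\qquad |\alpha_{a,j+1}-\alpha_{aj}|\le CM^{-2}\ell_a^{1/2}=o(\ell_a^2).
\end{equation}

\begin{lemma}\label{lem:hess}
For these $\varphi$ and $\alpha$,
\[
 \partial_\alpha^2V(\varphi,\alpha)[\beta,\beta]=Q(\beta)+o(1)\|\beta\|^2,\qquad
 Q(\beta)=\int_0^{2\pi}\big(\sA(\beta)-\sB(\beta')\big)\dd\psi.
\]
\end{lemma}

The negative sign of $\sB$ is the instability known for principal curves \cite{DS}.
It is the reason why we need saddles rather than minima.

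\begin{proof}
We use \eqref{eq:V2} with $\|\beta\|=1$; such $\beta$ are bounded and equicontinuous.
The functions $N_a(y)=\max_jy\cdot u_{aj}$ converge locally uniformly to $s_ar+z_a\cdot z$.
Away from the axis $\{r=0\}$, their gradients also converge locally uniformly.
So the facet integrals in \eqref{eq:V2} give the first sum in $\int\sA(\beta)$, up to $o(1)$.

For $a\ne b$ we have $z_a\ne z_b$, and $\{N_a=N_b\}$ is a uniformly Lipschitz graph in the direction $z_a-z_b$.
The walls between rings $a$ and $b$ fill the part of this graph where $N_a=\max_cN_c\le1$.
By dominated convergence, they give the second sum in $\int\sA(\beta)$, up to $o(1)$.

It remains to treat walls between points of one ring.
Fix $\eps>0$, and first let $y=R_\psi\xi$ have $r\geq\eps$.
If $\bar\varphi$ is the midpoint of $\varphi_{aj}$ and $\varphi_{a,j+1}$, then \eqref{eq:fine} gives
\[
 y\cdot(u_{a,j+1}-u_{aj})=(1+o(1))\,rs_a\delta_{aj}\sin(\psi-\bar\varphi)+o(\ell_a^2).
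\]
Hence only consecutive points share a wall in this region, and on that wall $\psi=\bar\varphi+o(\ell_a)$.
After rotation by $-\bar\varphi$, the wall converges to $\conv(0,F_a)\cap\{r\geq\eps\}$.
On it,
\[
 y\cdot(\dot u_{a,j+1}-\dot u_{aj})=(\xi+o(1))\cdot(\beta_{a,j+1}-\beta_{aj})+o(\ell_a),
\]
while $|u_{a,j+1}-u_{aj}|=(1+o(1))s_a\delta_{aj}$.
Since $(n+1)\int_{\conv(0,F_a)}(\xi\cdot e)^2=\int_{F_a}(\xi\cdot e)^2$, these walls contribute $-\int\sB(\beta')+O(\eps)+o(1)$.

In the region $r\le\eps$, nonconsecutive points $u',u''$ of a ring may share a wall.
If $I$ is the shorter arc between their longitudes, then
\[
 \frac{|\dot u'-\dot u''|^2}{|u'-u''|}\le C\int_I(1+|\beta'|^2).
\]
So it suffices to show, for almost every $\psi$, that the walls with $\psi\in I$ have total area $O(\eps)$ in this region.
Along a line with direction $e$, the slope of the convex function $\max_aN_a$ increases, and it jumps from $u'\cdot e$ to $u''\cdot e$ at such a wall.

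For walls with $|I|\le\pi/2$, take $e=R_{\psi+\pi/2}(1,0)$.
Then $u'\cdot e$ and $u''\cdot e$ have opposite signs and differ by at least $|u'-u''|/C$.
So each line crosses at most one of these walls, and does so uniformly transversally.
For walls with $|I|>\pi/2$, the jump is at least $1/C$ in one of the two coordinate directions of $\mathbb C$.
Each line in that direction crosses boundedly many of them, again uniformly transversally.
In both cases the projection of $P_u\cap\{r\le\eps\}$ along $e$ has area $O(\eps)$, which gives the required bound.
Letting $\eps\to0$ finishes the proof.
\end{proof}

For $X\in\mathfrak{so}(n)$, let $\beta^X_a(\psi)$ be the projection of $R_{-\psi}XR_\psi\zeta_a$ onto $T_{\zeta_a}\mathbb S^m$.
These functions form a space $\cK$, spanned by the rotations and by the tilts multiplied by $\cos\psi$ or $\sin\psi$.
By Fourier expansion, nondegeneracy of the ring system says that $\ker Q=\cK$.
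We remove this kernel by restricting $\alpha$ to
\[
 \cH_\varphi=\Big\{\alpha:\ \sum_{a,j}M_a^{-1}\alpha_{aj}\cdot\beta^X_a(\varphi_{aj})=0\text{ for all }X\Big\}.
\]

This choice fixes the frame.
Indeed, $\alpha\in\cH_\varphi$ exactly when the identity is a critical point of
\[
 f(g)=\sum_{a,j}M_a^{-1}\dist_{\uS}(gu_{aj},\Gamma_a)^2,\qquad g\in O(n),
\]
because a Killing field has constant component along each geodesic.
The subgroup preserving every $\Gamma_a$ is $O(2)$, since the $z_a$ span $\R^m$.
Near the identity coset in $O(2)\backslash O(n)$, the function $f$ converges in $C^2$ to the corresponding average over the circles $\Gamma_a$.
The limit has a nondegenerate minimum at that coset.
So for large $L$, $f$ has a unique critical point in a fixed neighborhood of it, and this point depends smoothly on $u$.

An orthogonal map between two of our configurations sends each ring to the ring of the same cardinality.
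It is therefore $o(1)$-close to $O(2)$.
We conclude that
\begin{equation}\label{eq:frame}
 g\,u(\varphi,\alpha)=u(\varphi',\alpha'),\quad \alpha\in\cH_\varphi,\quad \alpha'\in\cH_{\varphi'}
 \quad\Longrightarrow\quad g\in O(2).
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $C_0$ be large, and then $L$ large.
If $\cE(\varphi)\le1$, the function $V(\varphi,\cdot)$ has exactly one critical point on $\{\alpha\in\cH_\varphi:\|\alpha\|<C_0M^{-2}\}$, and it is nondegenerate.
The critical value $\widetilde V(\varphi)$ satisfies
\begin{equation}\label{eq:reduced}
 M^4\widetilde V(\varphi)=C_L+\cE(\varphi)+\sum_{a<b\le3}\lambda_{ab}M^4\int_0^{2\pi}D_aD_b\dd\psi+o(1),
\end{equation}
where $C_L$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
Let $\cH\subset H^1$ be the $L^2$-orthogonal complement of $\cK$.
Each element of $\cH$ is a strong limit of elements of $\cH_\varphi$, and each weak limit of elements of $\cH_\varphi$ lies in $\cH$.
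The form $Q$ is nondegenerate on $\cH$, and it is a compact perturbation of a negative definite form.
It follows that $Q$ is uniformly invertible on $\cH_\varphi$.
Otherwise a sequence of almost null unit vectors would tend weakly to zero, and $Q$ would stay negative and bounded away from zero along it.

By \eqref{eq:V1} and slicing,
\[
 \partial_\alpha V(\varphi,0)[\beta]=\int_0^{2\pi}\sum_a\partial_{\zeta_a}\Psi(\zeta,D(\psi))[\beta_a^\flat(\psi)]\dd\psi,
\]
where $\beta_a^\flat(\psi)$ is the value of $\beta_a$ at the nearest $\varphi_{aj}$.
The centroid condition says that $\partial_\zeta\Psi(\zeta,0)=0$.
By \eqref{eq:fine}, the bounded functions $M^2D_a$ converge weakly to constants.
Hence
\[
 M^2\partial_\alpha V(\varphi,0)[\beta]=\mathsf g(\beta)+o(1)\|\beta\|
\]
for a fixed bounded linear functional $\mathsf g$.

Lemma~\ref{lem:hess} and the contraction principle now give a unique critical point $\alpha$, which is nondegenerate.
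Moreover, $M^2\alpha$ converges weakly to the unique $\alpha^*\in\cH$ with $Q(\alpha^*,\cdot)=-\mathsf g$ on $\cH$.
Taylor's formula yields
\[
 M^4\big(\widetilde V(\varphi)-V(\varphi,0)\big)=\tfrac12\mathsf g(\alpha^*)+o(1),
\]
and $\alpha^*$ does not depend on $\varphi$.

Finally, expand \eqref{eq:slice} to second order in $D$.
Since $\int D_a=\sum_j\delta_{aj}^3/12$, the linear terms give $\cE$ and a constant.
By \eqref{eq:fine}, $M^4\int D_a^2=M^4\sum_j\delta_{aj}^5/80$ is constant up to $o(1)$.
For $b\geq4$ we have $D_b=o(M^{-2})$, so the remaining products involving $D_b$ are negligible.
This proves \eqref{eq:reduced}.
\end{proof}

\subsection{Locking the longitudes}\label{sec:lock}

The last sum in \eqref{eq:reduced} acts like the commensurability potential in a Frenkel-Kontorova chain.
We now use it to trap the first three rings in a position that has no mirror.

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
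We measure the longitudes of the first three rings in units of $2\pi/M$.
The model position is
\[
 \mathcal L_1=\frac12+\frac1{n_1}\Z,\qquad \mathcal L_2=\frac13\Z,\qquad \mathcal L_3=\frac16+\frac1{n_3}\Z.
\]
Let $\omega(\varphi)$ be the least number such that, for some common shift $\sigma$, the longitudes of ring $a$ are within Hausdorff distance $\omega(\varphi)$ of $\sigma+\mathcal L_a$ for $a=1,2,3$.
Put $\omega_0=1/(100n_3)$.
In this proof, $c_0$, $c_1$ and $C$ are positive constants independent of $\nu$ and $L$.

By \eqref{eq:elastic} and the Cauchy-Schwarz inequality, ring $a$ is within $C\nu\sqrt{\cE}$ of a translate $\sigma_a+\mathcal L_a$, for $a\le3$.
Choose $c_1\le1$ so that this distance is at most $\omega_0/10$ whenever $\cE\le c_1\nu^{-4}$.
Consider the open, relatively compact, rotation invariant set
\[
 \cB=\{\varphi:\ \cE(\varphi)<c_1\nu^{-4},\ \omega(\varphi)<\omega_0\}.
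\]
Let $\varphi^0\in\cB$ have its first three rings in the model position and the others equally spaced.
We claim that, for large $\nu$ and then large $L$,
\begin{equation}\label{eq:barrier}
 \min_{\partial\cB}\widetilde V>\widetilde V(\varphi^0).
\end{equation}

Cut the circle into $M$ intervals of unit length.
By \eqref{eq:fine}, on each of them ring $a$ agrees up to $o(1)$ with a progression $\tau_a+\frac1{n_a}\Z$.
Since $n_a$ and $n_b$ are odd and coprime, the expansion
\[
 \dist(x,\Z)^2=\frac1{12}+\sum_{j\geq1}\frac{(-1)^j\cos2\pi jx}{\pi^2j^2}
\]
gives
\[
 M^4\int_0^{2\pi}D_aD_b\dd\psi=\mathrm{const}+\frac{16\pi}{n_a^4n_b^4}\,\big\langle w\big(n_an_b(\tau_a-\tau_b)\big)\big\rangle+o(1).
\]
Here $\langle\cdot\rangle$ is the average over the $M$ intervals, and $w$ is the $1$-periodic function
\[
 w(x)=\sum_{j\geq1}\frac{\cos2\pi jx}{j^4}=\frac{\pi^4}{90}-\frac{\pi^4}3x^2(1-x)^2\qquad(0\le x\le1).
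\]
The minimum of $w$ is attained exactly at the half-integers.
So $\varphi^0$ minimizes, up to $o(1)$, the terms of \eqref{eq:reduced} for the pairs $\{1,2\}$ and $\{2,3\}$.
The term for the pair $\{1,3\}$ varies by at most $C\nu^{-8}+o(1)$.

On $\partial\cB$ we have $\cE=c_1\nu^{-4}$ or $\omega=\omega_0$.
Suppose that $\omega=\omega_0$, and choose the $\sigma_a$ within $1.1\,\omega_0$ of the optimal common shift.
For one $a\in\{1,3\}$ we then have
\[
 0.9\,\omega_0\le|\sigma_a-\sigma_2|\le2.2\,\omega_0,
\]
since otherwise the shift $\sigma_2$ would give $\omega<\omega_0$.
On every interval, the local offset of rings $a$ and $2$ therefore differs from the model by an amount in $[\omega_0/2,3\omega_0]$.
The corresponding argument of $w$ is at distance between $1/200$ and $1/10$ from a half-integer.
So this term of \eqref{eq:reduced} exceeds its minimum by at least $c_0\nu^{-4}$.
In both cases,
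\[
 M^4\big(\widetilde V(\varphi)-\widetilde V(\varphi^0)\big)\geq\min\{c_0,c_1\}\,\nu^{-4}-C\nu^{-8}-o(1).
\]
This proves \eqref{eq:barrier}.
We now fix $\nu$, and let $L$ be any sufficiently large integer.

Let
\[
 \cO=\{g\,u(\varphi,\alpha):\ g\in SO(n),\ \varphi\in\cB,\ \alpha\in\cH_\varphi,\ \|\alpha\|<C_0M^{-2}\}.
\]
By \eqref{eq:frame} and the discussion preceding it, $\cO$ is open in $\cU$, and forgetting $\alpha$ is a smooth submersion onto $(SO(n)\times\cB)/SO(2)$.
By Lemma~\ref{lem:reduce}, each fiber contains exactly one critical point of the restriction of $V$, and it is nondegenerate.
By \eqref{eq:barrier}, those of least volume form a nonempty compact set $\cC$.
Thus $\cC$ is a minimal saddle.

It remains to show that no element of $\cO$ has a symmetry.
Suppose that $g\in O(n)$ preserves $u(\varphi,\alpha)$.
Then $g$ preserves each ring, and $g\in O(2)$ by \eqref{eq:frame}.
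If $g$ is a rotation, its order divides the coprime numbers $M_2$ and $M_4$, so $g=I$.

If $g$ is a reflection, we may assume that the common shift is $0$, and that $g$ acts on the scaled longitudes by $x\mapsto\tau-x$.
Then $\tau$ is within $2\omega_0$ of each of the sets $\mathcal L_a+\mathcal L_a$, that is, of
\[
 \frac1{n_1}\Z,\qquad \frac13\Z,\qquad \frac13+\frac1{n_3}\Z.
\]
Let $j/3$ be the point of the second set nearest to $\tau$.
Since $4\omega_0<1/(3n_3)$, this point belongs to the other two sets as well.
As $n_1$ and $n_3$ are prime to $3$, both $j$ and $j-1$ are divisible by $3$.
This is impossible, and the lemma is proved.
\end{proof}

\end{document}
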